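\documentclass[aps,prl,twocolumn,10pt,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\begin{document}
\title{Optimally Linear Cascaded Amplification of Ultra-small Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gain of a cascaded weak measurement amplifier is limited by the nonlinearity of the amplified phase. If phases up to $\theta_0$ are to be amplified with relative error $\epsilon$, the usual single-pass schemes allow a gain of order $\epsilon^{1/2}/\theta_0$. We show that complex weak values raise it to order $n\epsilon^{1/(4n)}/\theta_0$, where $n$ is the number of passes through the phase element, and prove that no post-selected protocol exceeds this order. With one pass and gain $h$, the error of the cascade of Hu and Zhang falls from $(h\theta)^2/3$ to $(h\theta)^4/45$, while three times as much light is kept. We also determine how the post-selection probability must scale for a given linearity, for any number of passes.
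\end{abstract}

\maketitle

Post-selection can turn an ultra-small phase $\theta$ into a much larger rotation of a qubit pointer \cite{aav,hu0,xu,li}. Hu and Zhang \cite{hu} proposed to cascade such amplifiers, so that no stage needs a large gain, and estimated how many stages can be used before the nonlinear error exceeds a given tolerance. Here we construct cascades whose error is of higher order, and show that their order and success probability are the best possible.

The efficiency of such amplifiers is well understood. A partial polarizer gives gain $h$ with probability $1/h^2$ \cite{ppa}, and $n$ entangled or repeated interactions raise this to $n^2/h^2$ \cite{pang,kim}. Concatenated post-selections have also been demonstrated \cite{viza}. The nonlinear response is known to all orders \cite{kofman}, and it still forces a compromise between gain and range in recent work \cite{li26}. The closest earlier attempt to remove it that we know of is by Zhang \emph{et al.} \cite{zhang}, who average estimates obtained with different meter states or weak values. We ask how linear the rotation of the pointer itself can be made by any protocol.

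To state the problem, let $\alpha=\theta/2$. One pass through the phase element is a unitary $e^{i\theta\Pi}$, where $\Pi$ projects onto the modes sent through it. Up to a global phase it equals
\begin{equation}\label{pass}
\hat U=\cos\alpha-iZ\sin\alpha,\qquad Z=1-2\Pi .
\end{equation}
An \emph{$n$-pass amplifier} is any sequence of $n$ passes and $\theta$-independent operations, including ancillas, entangled probes and feed-forward, that ends with a post-selection and a qubit pointer. We take the pointer to be a polarization, with $\sigma_z=|H\rangle\langle H|-|V\rangle\langle V|$ and $|\pm\rangle=(|H\rangle\pm|V\rangle)/\sqrt2$. Its unnormalized state $\rho$ defines
\begin{equation}
p=\mathrm{Tr}\,\rho,\qquad K=2\langle V|\rho|H\rangle=p\,v\,e^{i\phi}.
\end{equation}
Here $p$ is the success probability, $v$ the visibility and $\phi$ the amplified phase. On a working range $|\theta|\le\theta_0$ we require $K\ne0$ and take $\phi$ continuous with $\phi(0)=0$. The \emph{distortion} at nominal gain $h$ is
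\begin{equation}\label{dist}
\epsilon=\sup_{0<|\theta|\le\theta_0}\left|\frac{\phi(\theta)}{h\theta}-1\right| ,
\end{equation}
the largest relative error of the estimate $\phi/h$. We call $\Phi=h\theta_0$ the output range.

The cascade of Ref.~\cite{hu} uses one pass and can be solved exactly. Let $\zeta$ be the ratio of the $V$ and $H$ amplitudes in the signal path. A stage with real gain $h_j$ maps $\zeta$ to $1+h_j(\zeta-1)$. Hence $N$ stages give $\zeta=1+h(e^{i\theta}-1)$ with $h=\prod_jh_j$, and
\begin{equation}\label{old}
\phi=h\theta-\tfrac16h(h-1)(2h-1)\theta^3+O(\theta^5).
\end{equation}
The distortion is about $\Phi^2/3$, however the gain is divided. At $\theta=0$ the signal and reference paths contribute $hA$ and $(1-h)A$ to the output amplitude $A$. Their moduli sum to at most $1$ by the Cauchy--Schwarz inequality, so $p(0)\le(2h-1)^{-2}$.

The cubic term can be removed by letting the pointer leave the equator of the Bloch sphere. Consider first a single pass with $Z=\sigma_z$ acting on $|+\rangle$. It is followed by the filter $g^{-1}|+\rangle\langle+|+|-\rangle\langle-|$ of Ref.~\cite{ppa}, where $g$ is complex and $|g|\ge1$. The output is $g^{-1}(\cos\alpha-ig\sigma_z\sin\alpha)|+\rangle$, so
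\begin{equation}\label{K1}
K=|g|^{-2}(\cos\alpha+ig\sin\alpha)(\cos\alpha+i\bar g\sin\alpha).
\end{equation}
The gain is $h=\mathrm{Re}\,g$, and
\begin{equation}\label{cubic}
\phi=h\theta+\tfrac1{12}h\,(3|g|^2-4h^2+1)\,\theta^3+O(\theta^5).
\end{equation}
A real $g$ gives the response $\tan(\phi/2)=h\tan(\theta/2)$ of Ref.~\cite{ppa}, with distortion about $\Phi^2/12$. The cubic term vanishes for
\begin{equation}\label{g1}
g=h+i\sqrt{\frac{h^2-1}{3}},\qquad p(0)=\frac{3}{4h^2-1}.
\end{equation}
At large gain $\arg g\to30^\circ$. The pointer is pure and has $|\langle\sigma_z\rangle|\le\mathrm{Im}\,g/|g|<1/2$, so $v>\sqrt3/2$ for every $\theta$.

We now cascade $n$ weak measurements on one pointer prepared in $|+\rangle$. Stage $j$ couples it to a path qubit by one pass with $Z=\sigma_z\otimes\sigma_z$ and post-selects that qubit with weak value $g_j$. This applies a multiple of $\cos\alpha-ig_j\sigma_z\sin\alpha$ to the pointer. As in Eq.~(\ref{K1}), every stage contributes two factors to $K$, and therefore two real parameters. For $h>n$ define
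\begin{equation}\label{rec}
\begin{gathered}
R_0=1,\quad R_1=g-2h,\quad R_{j+1}=gR_j+b_jR_{j-1},\\
b_j=\frac{4h^2-j^2}{4j^2-1}.
\end{gathered}
\end{equation}
The zeros of $R_{2n}(g)$ form $n$ complex conjugate pairs, and we take one $g_j$ from each pair. Then, for every $\theta\neq0$,
\begin{equation}\label{main}
0\le1-\frac{\phi}{h\theta}\le c_n\kappa\,(h\theta)^{4n},
\end{equation}
where
\begin{equation*}
c_n=\frac1{(4n-1)!!\,(4n+1)!!},\quad
\kappa=\prod_{j=1}^{2n}\Big(1-\frac{j^2}{4h^2}\Big)<1 .
\end{equation*}
In particular $c_1=1/45$ and $c_2=1/99225$. This result and the three limits that follow are proved in the Appendix.

The polynomials behind Eq.~(\ref{rec}) are classical. They are the Pad\'e polynomials of a power function \cite{pade}, known in filter design from the maximally flat delay networks of Thomson and Thiran \cite{thomson,thiran}. What we add is that $n$ post-selected passes realize the polynomial of degree $2n$, together with the limits that hold for all amplifiers.

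First, the response of the cascade is unique. Every $n$-pass amplifier with $\phi=h\theta+O(\theta^{4n+1})$ has exactly the same $\phi(\theta)$, so no higher order is possible. Every such amplifier also obeys
\begin{equation}\label{pstar}
p(0)v(0)\le p_*=\frac{(4n-1)!!}{\prod_{k=1}^n[4h^2-(2k-1)^2]}.
\end{equation}
At fixed $n$ the cascade has $v=1-O(h^2\theta^2)$ and $p(0)=p_*[1-O(h^{-2})]$. A variant of it reaches $p_*$ exactly once $h$ is large enough. For $n=1$ the filter (\ref{g1}) does so for all $h>1$.

Second, its range is optimal up to a constant factor. Let $\Phi_{\max}$ be the supremum of the output ranges of all $n$-pass amplifiers with distortion at most $\epsilon$. For all $n\ge1$, $h\ge2n$ and $\epsilon\le1/5$,
\begin{equation}\label{range}
\frac4e\,n\,\epsilon^{1/(4n)}\le\Phi_{\max}\le120\,n\,\epsilon^{1/(4n)},
\end{equation}
and the cascade achieves the left side. For small ranges the constant can be found exactly. The least distortion of an $n$-pass amplifier is
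\begin{equation}\label{sharp}
\epsilon_n(h,\Phi)=2c_n\kappa\,(\Phi/2)^{4n}\,[1+O(\Phi^2)]
\end{equation}
as $\Phi\to0$ at fixed $n$, uniformly in $h\ge n+1$. The proof uses Chebyshev alternation. Jawecki and Singh \cite{js} obtained the analogous formula for the absolute error of unitary rational approximants to the exponential.

Third, linearity has a price that additional passes cannot remove. Let $E_m(\Phi)$ be the infimum of $\sup_{0<|x|\le\Phi}|x^{-1}\arg Q(x)-1|$ over complex polynomials $Q$ of degree at most $2m$ with no zero in $[-\Phi,\Phi]$. Then $E_0=1$, and for $m\ge1$ Eq.~(\ref{sharp}) gives $E_m$ on setting $n=m$ and $\kappa=1$. Suppose an amplifier with any number $n$ of passes has $p\ge p_0$ and $v\ge v_0>0$ on its working range, and has distortion $\epsilon<E_{m-1}(\Phi)$. Then
\begin{equation}\label{price}
p_0\le\Big(\frac{4}{m!\,v_0\Delta}\Big)^2\Big(\frac{n\Phi}{2h}\Big)^{2m},
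\end{equation}
where $\Delta=\min\{1,\Phi[E_{m-1}(\Phi)-\epsilon]\}$. Conversely, let $\epsilon>E_m(\Phi)$ and $n\ge m$. For all sufficiently large $h/n$ there is an amplifier with distortion at most $\epsilon$, $p_0\ge c\,(n/h)^{2m}$ and $v_0\ge c$, where $c>0$ depends only on $m$, $\Phi$ and $\epsilon$.

The best probability thus forms a staircase: it is of order $(n/h)^{2m}$ throughout $E_m<\epsilon<E_{m-1}$. In particular, no family of amplifiers that keeps the rate $n^2/h^2$ of Refs.~\cite{pang,kim} and a fixed visibility can beat $E_1\simeq\Phi^4/360$ as $h/n\to\infty$. This fourth-order law is easy to reach. Using $n$ consecutive passes and the filter (\ref{g1}) with gain $h/n$ gives distortion at most $\Phi^4/45$ and $p(0)=3n^2/(4h^2-n^2)$.

Table~\ref{tab} compares the schemes for the gravitational-wave example of Ref.~\cite{hu}. With the same single pass, the filter (\ref{g1}) allows $47$ times the gain of the original cascade, and the optimally tuned filter about $80$ times. The last row is impractical at such gains, and Eq.~(\ref{price}) shows that its $h^{-4}$ cost is unavoidable.

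\begin{table}[tb]
\caption{\label{tab}Leading-order distortion and success probability at large gain, and the resulting largest gain for $\theta_0=10^{-12}$ and $\epsilon=10^{-6}$. All rows but the last use one pass.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & $\epsilon$ & $p(0)$ & Largest $h$\\ \hline
Cascade \cite{hu} & $\Phi^2/3$ & $\le1/(4h^2)$ & $1.7\times10^{9}$\\
Real filter \cite{ppa} & $\Phi^2/12$ & $1/h^2$ & $3.5\times10^{9}$\\
Eq.~(\ref{g1}) & $\Phi^4/45$ & $3/(4h^2)$ & $8.2\times10^{10}$\\
Eq.~(\ref{sharp}), $n=1$ & $\Phi^4/360$ & $3/(4h^2)$ & $1.4\times10^{11}$\\
Eq.~(\ref{main}), $n=2$ & $\Phi^8/99225$ & $105/(16h^4)$ & $7.5\times10^{11}$
\end{tabular}
\end{ruledtabular}
\end{table}

The single-pass amplifier can be built from stages of moderate gain $\bar h$, which was the purpose of Ref.~\cite{hu}. Light in the state $|+\rangle$ collects $\theta$ in a polarizing interferometer. It then crosses $N$ partial polarizers, each dividing the $|+\rangle$ amplitude by $\bar h$, and one retarder with the same axes and retardance $\arg g\simeq30^\circ$. The gain is $h=\frac12(3\bar h^{2N}+1)^{1/2}\le\bar h^N$. An analyser preceded by a compensator of phase $\chi$ gives a signal proportional to $\sin(\phi-\chi)$, whose null yields $\phi$ independently of $p$ and $v$. By Eq.~(\ref{main}) the tolerance $\epsilon$ is guaranteed for
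\begin{equation}
N\le\frac{\ln(45\,\epsilon\,\theta_0^{-4})}{4\ln\bar h}.
\end{equation}
For $\bar h=100$ in the example, five stages have distortion below $2\times10^{-10}$. Reference~\cite{hu} also estimates five stages for its own cascade, but Eq.~(\ref{old}) gives them a distortion of $3\times10^{-5}$, so only four meet the tolerance in the sense of Eq.~(\ref{dist}).

These constructions assume ideal components. By Eq.~(\ref{cubic}), a retardance error $\delta$ restores a distortion of about $0.4|\delta|\Phi^2$ relative to the calibrated gain. The results concern the linearity of the optical response, which is the criterion that limits the cascade in Ref.~\cite{hu}. A precisely known nonlinearity can instead be inverted numerically, and post-selection does not increase the Fisher information per input photon \cite{combes}.

In conclusion, complex weak values change the largest gain of a cascaded phase amplifier from order $\epsilon^{1/2}/\theta_0$ to order $n\epsilon^{1/(4n)}/\theta_0$, and no $n$-pass protocol improves on this law. The first step, from $\epsilon^{1/2}$ to $\epsilon^{1/4}$, needs one pass, partial polarizers and one retarder. Each further step costs a factor of order $(n/h)^2$ in success probability.

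\section{Appendix}

We prove Eqs.~(\ref{main})--(\ref{price}) in turn, after describing all possible outputs. Throughout, $d=2n$, $\Omega=2h$ and $x=h\theta=\Omega\alpha$. A \emph{form} is a homogeneous polynomial in $\cos\alpha$ and $\sin\alpha$.

\emph{Possible outputs.} Purify all operations and defer all measurements. By Eq.~(\ref{pass}) the accepted branch
\begin{equation*}
\psi=|H\rangle\otimes\psi_H+|V\rangle\otimes\psi_V
\end{equation*}
is a vector-valued form of degree $n$, with $\|\psi\|\le1$ for all real $\alpha$. This is the polynomial method of Ref.~\cite{beals}. We have $p=\|\psi\|^2$, and $K=2\langle\psi_H|\psi_V\rangle$ is a form of degree $d$ with $|K|\le1$.

Conversely, every such $\psi$ can be produced, by the factorization used in quantum signal processing \cite{haah}. Up to a global phase, $\psi$ is a polynomial of degree at most $n$ in $z=e^{i\theta}$. By the Fej\'er--Riesz theorem, the nonnegative trigonometric polynomial $1-\|\psi\|^2$ is the squared modulus of a scalar polynomial of degree at most $n$. Append this as a rejected component to get a unit vector $\xi=\sum_{k=0}^n\xi_kz^k$. The coefficient of $z^n$ in $\|\xi\|^2=1$ gives $\langle\xi_0|\xi_n\rangle=0$. If $\Pi$ projects onto the span of $\xi_n$, then $e^{-i\theta\Pi}\xi$ is a unit polynomial of degree at most $n-1$. Induction gives the $n$ passes.

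\emph{Response of the cascade.} Put $F_j=(-i\sin\alpha)^jR_j(i\cot\alpha)$. This is the product of $\cos\alpha+ig\sin\alpha$ over the zeros $g$ of $R_j$. Once $R_d$ is shown to have no real zero, Eq.~(\ref{K1}) implies that the cascade has $K=K(0)F_d$. We first study $\phi=\arg F_d$ by the factorization method \cite{infeld}.

On $0<\alpha<\pi$ define
\begin{equation*}
D_j^\pm=j\cot\alpha\pm\partial_\alpha,\qquad L_j=-\partial_\alpha^2+j(j+1)\csc^2\alpha .
\end{equation*}
Direct multiplication gives $D_j^+D_j^-=L_{j-1}-j^2$ and $D_j^-D_j^+=L_j-j^2$. Set $u_0=e^{-i\Omega\alpha}$ and $u_j=D_j^-u_{j-1}/(2j-1)$. By induction,
\begin{equation}\label{ladder}
L_ju_j=\Omega^2u_j,\qquad D_j^+u_j=\frac{\Omega^2-j^2}{2j-1}\,u_{j-1}.
\end{equation}
Adding $D_{j+1}^-u_j$ and $D_j^+u_j$ gives $u_{j+1}=u_j\cot\alpha-b_ju_{j-1}$. Since $u_1=(\cot\alpha+i\Omega)u_0$, comparison with Eq.~(\ref{rec}) shows that $u_j=F_je^{-i\Omega\alpha}/\sin^j\alpha$.

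Let $W_j=\mathrm{Im}(\bar u_ju_j')$. Equation~(\ref{ladder}) and the definition of $u_j$ give
\begin{equation*}
W_j=\frac{\Omega^2-j^2}{2j-1}\,\mathrm{Im}(\bar u_ju_{j-1})=\frac{\Omega^2-j^2}{(2j-1)^2}\,W_{j-1}.
\end{equation*}
Now $W_0=-\Omega$ and $W_d=|u_d|^2(\partial_\alpha\phi-\Omega)$. With $\gamma=c_n\kappa$ we obtain
\begin{equation}\label{slope}
\partial_x\phi=1-(2d+1)\,\gamma\,\frac{(\Omega\sin\alpha)^{2d}}{|F_d|^2}.
\end{equation}

Next we show that $|F_d|\ge1$. Because $|F_d|^2$ is an even form equal to $1$ at $\alpha=0$, we can write $M=|u_d|^2=\sum_{k=0}^da_kw^k$ with $w=\csc^2\alpha$ and $a_d=1$. From $u_d''=qu_d$, with $q=d(d+1)w-\Omega^2$, it follows that $M'''=4qM'+2q'M$. Inserting $(w^k)''=2k(2k+1)w^{k+1}-4k^2w^k$ and comparing coefficients of $w'w^k$ gives
\begin{multline*}
(2k+1)[d(d+1)-k(k+1)]\,a_k\\=2(k+1)[\Omega^2-(k+1)^2]\,a_{k+1}
\end{multline*}
for $0\le k<d$. As $\Omega>d$, all $a_k$ are positive. Therefore $|F_d|^2=\sum_ka_k\sin^{2(d-k)}\alpha\ge1$. This bound and Eq.~(\ref{slope}) extend to all real $\alpha$ by periodicity and continuity. Integrating Eq.~(\ref{slope}) with $|\Omega\sin\alpha|\le|x|$ gives Eq.~(\ref{main}).

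It remains to exclude real zeros. Let $\eta=1/\Omega$ and $y=\Omega\tan\alpha$, and write $F_d=Q_0(y)\cos^d\alpha$ with $Q_0=C+iS$. Here $C$ is real and even, $S$ is real and odd, and $C(0)=1$. By Eq.~(\ref{rec}), each is the $d$th term of the recurrence $X_{j+1}=X_j-\eta^2b_jy^2X_{j-1}$. The starting values $(X_0,X_1)$ are $(1,1)$ for $C$ and $(0,y)$ for $S$. Hence $\deg C=d>\deg S$. Equation~(\ref{slope}) becomes
\begin{multline}\label{wr}
(1+\eta^2y^2)(CS'-SC')\\=C^2+S^2-(2d+1)\gamma y^{2d}.
\end{multline}
A common zero of $C$ and $S$ would have to be $y=0$, so they are coprime. Since $\eta^2b_j=(1-j^2\eta^2)/(4j^2-1)$, these facts also hold at $\eta=0$, where $y=x$.

We have $R_d(0)=b_1b_3\cdots b_{d-1}=1/p_*\ne0$. A real zero $g\neq0$ would give $f(\Omega/g)=1$, where $f(r)=-iS(ir)/C(ir)$. By the recurrence, the numerator and denominator of $f$ have nonnegative coefficients. Thus $f$ is smooth, $f\le0$ for $r\le0$, and $f\to0$ as $r\to\infty$. Wherever $f=1$, Eq.~(\ref{wr}) gives $(1-\eta^2r^2)f'<0$, because $d$ is even. The smallest such $r$ has $f'\ge0$, so $\eta r>1$. The largest has $f'\le0$, so $\eta r<1$. This is a contradiction.

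\emph{Uniqueness and Eq.~(\ref{pstar}).} Any $n$-pass amplifier has $K=Q(y)\cos^d\alpha$ with $\deg Q\le d$. Suppose $\phi=h\theta+O(\theta^{2d+1})$. Then $\mathrm{Im}(Q\bar Q_0)$ has degree at most $2d$ and a zero of order $2d+1$, so $Q\bar Q_0=\bar QQ_0$. The polynomials $Q_0$ and $\bar Q_0=C-iS$ are coprime, so $Q_0$ divides $Q$ and $K=K(0)F_d$. At $\alpha=\pi/2$ we have $|F_d|=R_d(0)=1/p_*$, and $|K|\le1$ gives Eq.~(\ref{pstar}).

For stage $j$ of the cascade let $A_j=2/(|1+g_j|+|1-g_j|)$. Prepare the path qubit with amplitudes $(A_j|1\pm g_j|/2)^{1/2}$. Post-select with the bra that has the same moduli and phases $\arg(1\pm g_j)$. The overlap is then $A_j$ and the weak value is $g_j$. Since $A_j^2\ge1/(1+|g_j|^2)$ and $\prod_{j=1}^n|g_j|^2=1/p_*$,
\begin{equation*}
p(0)\ge p_*\prod_{j=1}^n(1+|g_j|^{-2})^{-1}.
\end{equation*}
As $h\to\infty$, $\Omega^{-d}R_d(\Omega g)$ tends to a monic polynomial with nonzero constant term, so every $|g_j|$ is of order $h$. This gives the stated $p(0)$. It also gives $\langle\sigma_z\rangle=O(h\theta)$, and hence the stated visibility.

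To reach $p_*$ exactly, form the $2^n$ vectors $\prod_j(\cos\alpha-ig_j\sigma_z\sin\alpha)|+\rangle$ in which each $g_j$ may be replaced by $\bar g_j$. Let $\psi$ be their direct sum times $(p_*/2^n)^{1/2}$. Then $K=p_*F_d$ and
\begin{equation*}
\|\psi\|^2=\prod_{j=1}^n(|g_j|^{-2}\cos^2\alpha+\sin^2\alpha).
\end{equation*}
When all $|g_j|\ge1$ this is a possible output, with $p(0)=p_*$ and $v(0)=1$.

\emph{Proof of Eq.~(\ref{range}).} Concavity of the logarithm gives $\ln(2d-1)!!\ge\int_0^d\ln(2t)\,\mathrm dt$. Thus $c_n\le(e/4n)^{4n}$, and the left inequality follows from Eq.~(\ref{main}).

For the right inequality, note that each linear factor of $Q$ changes its argument by less than $\pi$ on the working range. For $\theta_0<\pi$ this gives $(1-\epsilon)\Phi\le n\pi$. Since $h\ge2n$ and $\epsilon\le1/5$, the same bound on subintervals excludes $\theta_0\ge\pi$. Hence $\Phi\le4n$ and $s=\Phi/(2d+1)<1$.

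Let $B(x)=\mathrm{Im}(Ke^{-ix})$, so that $|B|\le\epsilon\Phi|K|$ for $|x|\le\Phi$. The function $Ke^{-ix}$ is a sum of $d+1$ exponentials whose frequencies lie within $n/h\le1/2$ of $-1$. The shift $\mathcal S:x\mapsto x+s$ multiplies them by numbers within $s/2$ of $e^{-is}$. It multiplies their conjugates by numbers within $s/2$ of $e^{is}$. Call these $2d+2$ unimodular numbers $\zeta_j$. Let $I$ be the polynomial of degree at most $2d+1$ equal to $1$ on the first group and $0$ on the second. Then
\begin{equation}\label{shift}
Ke^{-ix}=2i\,I(\mathcal S)B .
\end{equation}

The circle $\Gamma$ of radius $\sin s$ about $e^{-is}$ encloses only the first group. Its distance from every $\zeta_j$ is at least $\sin s-s/2\ge s/3$. Newton's interpolation formula reads
\begin{equation*}
I(\zeta)=\sum_{k=1}^{2d+2}\prod_{j<k}(\zeta-\zeta_j)\oint_\Gamma\frac{\mathrm dt}{2\pi i\prod_{j\le k}(t-\zeta_j)} .
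\end{equation*}
The moduli of the coefficients of $I$ therefore sum to at most $\sum_k2^{k-1}s(3/s)^k\le3.6\,(6/s)^{2d+1}$.

Evaluate Eq.~(\ref{shift}) where $|K|$ is largest on $[-\Phi,\Phi]$. If this point is positive, use the shift by $-s$, for which the same estimate holds. All shifted points then stay in the interval, so $1\le7.2\,(6/s)^{2d+1}\epsilon\Phi$. Equivalently,
\begin{equation*}
s\le6\,[43.2(4n+1)\epsilon]^{1/(4n)}\le24\,\epsilon^{1/(4n)}.
\end{equation*}
Since $\Phi\le5ns$, Eq.~(\ref{range}) follows.

\emph{Proof of Eq.~(\ref{sharp}).} Every polynomial $Q$ of degree at most $d$ factors as $\bar Q_HQ_V$ with both degrees at most $n$. A small multiple of $\cos^n\alpha\,(Q_H|H\rangle+Q_V|V\rangle)$ is a possible output with $\phi=\arg Q(y)$. So we must minimize the distortion over all such $Q$. The estimates below are uniform on $0\le\eta\le1/(d+2)$, and the case $\eta=0$ gives $E_n$.

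Let $T(y)=2(\Phi/2)^{2d}T_{2d}(y/\Phi)$ be the monic Chebyshev polynomial of degree $2d$ on $[-\Phi,\Phi]$. We solve
\begin{equation}\label{bez}
C\,\delta S-S\,\delta C=\gamma y\,[y^{2d}-T(y)]
\end{equation}
for a real even $\delta C$ with $\delta C(0)=0$ and a real odd $\delta S$, both of degree at most $d$. The left side maps this $d$-dimensional space into the $d$-dimensional space of odd polynomials of degree below $2d$. If it vanishes, coprimality makes $\delta C$ a constant multiple of $C$, so $\delta C=\delta S=0$. The map is thus invertible, and by compactness its inverse is bounded uniformly in $\eta$. The right side has coefficients $O(\Phi^2)$, and so do $\delta C$ and $\delta S$.

Put $Q_1=Q_0+\delta C+i\delta S$. For $|x|\le\Phi$ the real part of $Q_1\bar Q_0$ is $1+O(\Phi^2)$, and its imaginary part is given by Eq.~(\ref{bez}). Also $y=x[1+O(x^2)]$, and Eq.~(\ref{wr}) gives $\arg Q_0=x-\gamma x^{2d+1}[1+O(x^2)]$. Therefore
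\begin{equation}\label{alt}
x^{-1}\arg Q_1-1=-\gamma T(x)+O(\Phi^{2d+2}),
\end{equation}
which proves the upper bound. For $n=1$, $Q_1$ still corresponds to Eq.~(\ref{K1}), with $g$ changed by a relative amount $O(\Phi^2)$.

For small $\Phi$, the left side of Eq.~(\ref{alt}) alternates in sign at the $2d+1$ extrema of $T$ on $[-\Phi,\Phi]$. Its modulus there is $2\gamma(\Phi/2)^{2d}[1+O(\Phi^2)]$, the value at $x=0$ being taken by continuity. Suppose some $Q$ had a distortion below all these moduli. Then
\begin{equation*}
\frac{\mathrm{Im}(Q\bar Q_1)}{y}=|QQ_1|\,\frac{\sin(\arg Q-\arg Q_1)}{y}
\end{equation*}
would change sign $2d$ times. It is a polynomial of degree at most $2d-1$, so this is impossible.

\emph{Proof of Eq.~(\ref{price}) and its converse.} As a function of $x$, $\psi$ is bounded by $1$ and has frequencies of modulus at most $n/2h$. Bernstein's inequality bounds the derivative of such a function by $n/2h$. Applied repeatedly to the projections of $\psi$ on unit vectors, it gives $\|\partial_x^m\psi\|\le(n/2h)^m$. Let $\tilde\psi$ be the Taylor polynomial of $\psi$ of degree $m-1$ at $x=0$. For $|x|\le\Phi$,
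\begin{equation*}
\frac{\|\tilde\psi-\psi\|}{\|\psi\|}\le\mu\,\frac{|x|}{\Phi},\qquad
\mu=\frac{(n\Phi/2h)^m}{m!\sqrt{p_0}} .
\end{equation*}
The polynomial $\tilde K=2\langle\tilde\psi_H|\tilde\psi_V\rangle$ has degree at most $2m-2$, and
\begin{equation*}
|\tilde K-K|\le2\|\psi\|\,\|\tilde\psi-\psi\|+\|\tilde\psi-\psi\|^2.
\end{equation*}

Suppose Eq.~(\ref{price}) fails, so that $\mu<v_0\Delta/4\le1/4$. As $|K|\ge v_0\|\psi\|^2$, we get $|\tilde K/K-1|\le9\Delta|x|/(16\Phi)<1$. Then $\tilde K$ has no zero on $[-\Phi,\Phi]$. Using $\arcsin t\le\pi t/2$, its argument differs from $\phi$ by at most $0.9\Delta|x|/\Phi$. Its distortion is therefore at most $\epsilon+0.9\Delta/\Phi<E_{m-1}(\Phi)$, contrary to the definition of $E_{m-1}$.

For the converse choose $Q=\bar Q_HQ_V$ with distortion below $\epsilon$ on $[-\Phi,\Phi]$, where $Q_H$ and $Q_V$ have degree at most $m$. Let $k=\lfloor n/m\rfloor\ge n/2m$ and $Y=(2h/k)\tan k\alpha$, and set
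\begin{equation*}
\psi=\lambda\,(k/h)^m\cos^m(k\alpha)\,[Q_H(Y)|H\rangle+Q_V(Y)|V\rangle].
\end{equation*}
This is a form of degree $km\le n$. For $h\ge k$ its norm is at most $1$ if the constant $\lambda>0$ is small enough, depending only on $Q_H$, $Q_V$ and $m$. It is therefore a possible output. As $h/n\to\infty$, $Y/x\to1$ uniformly on $[-\Phi,\Phi]$, where $Q_H$ and $Q_V$ have no zeros. For large $h/n$ the distortion is thus below $\epsilon$, while $v$ and $(h/n)^{2m}p$ are bounded below by a constant that depends only on $m$, $\Phi$ and $\epsilon$.

\end{document}
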